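\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{crit}[theo]{Criterion}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGL}{\mathop{\mathrm{PGL}}\nolimits}
\newcommand{\Pic}{\mathop{\mathrm{Pic}}}
\newcommand{\Spec}{\mathop{\mathrm{Spec}}}

\begin{document}

\begin{center}
{\Large \textbf{Odd degree descent of common slots}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

{\small \textsc{Abstract.} Suppose that $n$ quaternion algebras acquire a common slot over a field extension of odd degree. Must they have one over the base field? For $n\leq 3$ they must, by classical theorems of Albert, Springer, Amer and Brumer. We settle the question for every $n$. The answer is still positive for $n=4$, over any field of characteristic different from $2$. It is negative for $n\geq 5$, already for a cubic extension of a rational function field in two variables over $\QQ(\sqrt2)$. In geometric terms, a product of four conics with a zero-cycle of degree $2$ has a closed point of degree at most $2$, whereas a product of five conics need not. As an application, we obtain a quadratic form of dimension $20$ which is not divisible by a binary form, but becomes so over a cubic extension.}

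\vspace{1cm}

Throughout, $F$ denotes a field of characteristic different from $2$. Given a quaternion $F$-algebra $Q$, we write $\psi_Q$ for the ternary quadratic form $x\mapsto x^2$ on the space of pure quaternions of $Q$. The conic of $Q$ is the curve $\psi_Q=0$. It has a point over an extension of $F$ exactly when this extension splits $Q$.

An element $\delta\in F^\times$ is a \emph{slot} of $Q$ if $Q\simeq(\delta,\delta')$ for some $\delta'\in F^\times$. It is equivalent to ask that $\psi_Q$ represents $\delta$, or that the field $F(\sqrt\delta)$ splits $Q$ (see \cite[Chapter III]{lam}). A \emph{common slot} of a family of quaternion algebras is an element which is a slot of each of them.

\begin{df}
Let $n$ be a positive integer. The field $F$ has the \emph{descent property} $(D_n)$ if any $n$ quaternion $F$-algebras which have a common slot over some finite extension of odd degree of $F$ already have a common slot over $F$.
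\end{df}

Our aim is to show that every field of characteristic different from $2$ has the property $(D_n)$ if and only if $n\leq 4$ (Theorem \ref{main}).

\section{Common slots and products of conics}

We first recall what is known. Two quaternion algebras have a common slot if and only if their tensor product is not a division algebra \cite{albert}, and $(D_2)$ follows. A common slot of $n$ quaternion division algebras is given by a nontrivial solution of the system of $n-1$ quadratic equations
$$\psi_{Q_1}(x_1)=\psi_{Q_2}(x_2)=\dots=\psi_{Q_n}(x_n).$$
By the theorem of Amer \cite{amer} and Brumer \cite{brumer}, two quadratic forms $f$ and $g$ have a nontrivial common zero if and only if $f+tg$ is isotropic over $F(t)$. Since isotropy descends along extensions of odd degree by Springer's theorem \cite{springer}, this gives $(D_3)$. Common slots of triples are studied further in \cite{peyre}, \cite{sivatski} and \cite{becher}.

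Springer's theorem does not extend to arbitrary systems of three quadratic forms, so this argument stops at $n=3$. To the best of our knowledge, no case $n\geq 4$ had been decided. We will not use the above system for $n=4$. We work instead with closed points on the product of the conics.

\begin{lem}\label{conics}
Let $Q_1,\dots,Q_n$ be quaternion $F$-algebras and let $X$ be the product of their conics.
\begin{enumerate}
\item The algebras $Q_i$ have a common slot if and only if $X$ has a closed point of degree at most $2$.
\item If they have a common slot over an extension of odd degree, then $X$ has a zero-cycle of degree $2$.
\item Assume that $X$ has a zero-cycle of degree $2$. Among the closed points of $X$ whose degree is not divisible by $4$, let $x$ be one of least degree. Then $F(x)/F$ is separable, and $\deg(x)$ is either equal to $1$ or congruent to $2$ modulo $4$.
\end{enumerate}
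\end{lem}

\begin{proof}
Both conditions in (1) say that some extension of degree at most $2$ splits all the $Q_i$.

Under the assumption of (2), the variety $X$ has a closed point whose degree divides twice an odd number. It also has a point over a multiquadratic extension, hence a closed point whose degree is a power of $2$. The greatest common divisor of these two degrees divides $2$.

For (3), note first that a zero-cycle of degree $2$ involves a point whose degree is not divisible by $4$, so that $x$ exists. Recall that no extension of odd degree splits a quaternion division algebra. If $\deg(x)$ is odd, all the $Q_i$ are therefore split and $\deg(x)=1$. In general, let $E$ be the maximal separable subextension of $F(x)/F$. The degree of $F(x)/E$ is odd, so $E$ splits all the $Q_i$. Hence $X$ has a closed point of degree dividing $[E:F]$, and $E=F(x)$ by minimality.
\end{proof}

\section{Residual intersections on a product of four lines}

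In this section $k$ is an algebraically closed field. We fix an integer $e\geq 1$ and put
$$N=4e+2,\qquad S=\PP^1\times\PP^1,\qquad Y=S\times\PP^1 .$$
The line bundle $M=\OO(1,e,1)$ on $Y$ is very ample, and its space of global sections has dimension $4e+4=N+2$. On a product of projective lines, $h_i$ stands for the pull-back of the class of a point of the $i$-th factor.

\begin{lem}\label{pencil}
There is a dense open subset of $Y^N$ whose geometric points $z=(z_1,\dots,z_N)$ have the following property. The sections of $M$ vanishing at $z_1,\dots,z_N$ form a space of dimension $2$, and their common zero scheme is an integral curve $\Gamma_z$ which is finite over $S$.
\end{lem}

\begin{proof}
By Bertini's theorem, there are two sections $\sigma,\sigma'$ of $M$ whose common zero scheme is an integral curve $\Gamma$. Consider the Koszul sequence
$$0\longrightarrow M^{-1}\longrightarrow \OO_Y^{\oplus 2}\longrightarrow \mathcal I_\Gamma\otimes M\longrightarrow 0 .$$
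All the cohomology groups of $M^{-1}$ vanish by the K\"unneth formula. The sections of $M$ vanishing on $\Gamma$ are thus the linear combinations of $\sigma$ and $\sigma'$. Since $\Gamma$ is reduced, the evaluations at its points span a space of linear forms on $H^0(Y,M)$ of dimension $N$. We may therefore choose $N$ points of $\Gamma$ which impose independent conditions on $H^0(Y,M)$, and for this choice $\Gamma_z=\Gamma$.

Independence of the $N$ conditions is an open condition on $z$. Where it holds, the schemes $\Gamma_z$ form a projective family cut out locally by two equations. The locus where the fibres have dimension $1$ is open, the family is flat over it, and the locus where the fibres are moreover geometrically integral is again open. We have just seen that it is not empty.

Finally, $\Gamma_z\cdot h_2=(h_1+eh_2+h_3)^2h_2=2$. The integral curve $\Gamma_z$ is thus not contracted by the projection to $S$, and so it is finite over $S$.
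\end{proof}

Now let $\Omega$ be an algebraically closed extension of $k$, and let
$$x_j=(y_j,u_j,w_j)\in (S\times\PP^1\times\PP^1)(\Omega),\qquad 1\leq j\leq N,$$
be points whose $4N$ affine coordinates are algebraically independent over $k$. We denote by $Z$ the scheme-theoretic intersection of all the effective divisors of $(\PP^1_\Omega)^4$ which contain $x_1,\dots,x_N$ and whose class is $h_1+eh_2+h_3$ or $h_1+eh_2+h_4$.

\begin{prop}\label{finite}
The scheme $Z$ is finite of length $8e$.
\end{prop}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the curves which Lemma \ref{pencil} attaches to the points $(y_j,u_j)$ and to the points $(y_j,w_j)$ respectively. Then $Z=\Gamma\times_S\Gamma'$. The images $D$ and $D'$ of $\Gamma$ and $\Gamma'$ in $S$ are integral curves, over which $\Gamma$ and $\Gamma'$ are finite. To see that $Z$ is finite, it is enough to check that $D\neq D'$.

Assume that $D=D'$. Let $\Omega_0$ be the algebraic closure in $\Omega$ of the field generated over $k$ by all the coordinates except $u_N$. The curve $D'$ is defined over $\Omega_0$. Let $T$ be the smallest closed subset of $Y_\Omega$ which is defined over $\Omega_0$ and contains $\Gamma$. It is irreducible and contained in the surface $D'\times\PP^1$. As $\Gamma$ contains $(y_N,u_N)$ and $u_N$ is transcendental over $\Omega_0$, the set $T$ contains the line $\{y_N\}\times\PP^1$. This line is distinct from $\Gamma$, which is finite over $S$. Hence $T=D'\times\PP^1$.

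Vanishing at the points $(y_j,u_j)$ for $j<N$ and on the line $\{y_N\}\times\PP^1$ imposes at most $N+1$ linear conditions on the sections of $M$, all defined over $\Omega_0$. They are thus satisfied by a nonzero section $\sigma$ defined over $\Omega_0$. This section vanishes at all the $N$ points $(y_j,u_j)$, hence on $\Gamma$, hence on $T=D'\times\PP^1$. Write $\sigma=\sigma_0U_0+\sigma_1U_1$, where $U_0,U_1$ are homogeneous coordinates on the last factor of $Y$ and $\sigma_0,\sigma_1$ are sections of $\OO_S(1,e)$. Both $\sigma_0$ and $\sigma_1$ vanish on $D'$, and in particular at the generic points $y_1,\dots,y_N$ of $S$. Since $\dim H^0(S,\OO_S(1,e))=2e+2\leq N$, we get $\sigma=0$, a contradiction.

The finite scheme $Z$ is the intersection of two divisors of each of the two classes. Its length is therefore
$$(h_1+eh_2+h_3)^2(h_1+eh_2+h_4)^2=4(h_1+eh_2)^2h_3h_4=8e. \qedhere$$
\end{proof}

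\section{Descent for four quaternion algebras}

Lowering the degree of a point by passing to a residual intersection goes back to Springer \cite{springer} and Coray \cite{coray}. Performing the construction in general position and then specializing is a device used for del Pezzo surfaces by Colliot-Th\'el\`ene \cite{colliot} and Voisin \cite{voisin}. What makes it effective here is that the length $8e$ in Proposition \ref{finite} is equal to $2N-4$.

\begin{prop}\label{lower}
Let $X$ be a product of four smooth projective conics over $F$. If $X$ has a closed point of degree $N=4e+2\geq 6$ with separable residue field, then $X$ has an effective zero-cycle of degree $N-4$.
\end{prop}

\begin{proof}
Let $U$ be the quotient by the symmetric group of the variety of $N$-tuples of pairwise distinct points of $X$. The action being free, $U$ is a smooth and geometrically integral $F$-variety. The given closed point defines a rational point of $U$.

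Put $K=F(U)$ and let $K_s$ be a separable closure of $K$. The generic point of $U$ corresponds to a Galois stable set of points $x_1,\dots,x_N\in X(K_s)$, that is, to a reduced zero-cycle $x$ of degree $N$ on $X_K$. Once the four conics are identified with $\PP^1$ over the separable closure of $F$, the coordinates of the $x_j$ are algebraically independent over the algebraic closure of $F$. The scheme $Z$ of Proposition \ref{finite} is defined over $K_s$. The Galois group of $K_s/K$ fixes each class $h_i\in\Pic(X_{K_s})$ and permutes the $x_j$. It therefore stabilizes $Z$, which descends to a finite subscheme of $X_K$ of degree $8e$. This subscheme contains $x$, so $[Z]-x$ is an effective zero-cycle on $X_K$, of degree $8e-N=N-4$.

It remains to specialize. Let $A$ be a discrete valuation ring containing $F$. As $X$ is proper, the closure in $X\times_F\Spec(A)$ of a closed point of the generic fibre is finite and flat over $A$. An effective zero-cycle on the generic fibre thus yields an effective zero-cycle of the same degree on the closed fibre. A regular system of parameters at the rational point of $U$ provides a sequence of such rings leading from $K$ to $F$, the residue field of each being the field of fractions of the next. Applying the above to each of them in turn, we get the required cycle on $X$.
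\end{proof}

\begin{theo}\label{four}
A product of at most four smooth projective conics over $F$ which has a zero-cycle of degree $2$ has a closed point of degree at most $2$.
\end{theo}

\begin{proof}
Multiplying by projective lines, we may assume that the product $X$ has exactly four factors. Choose $x$ as in Lemma \ref{conics}(3), and suppose that its degree $N$ is greater than $2$. Then $N=4e+2$ with $e\geq 1$, and Proposition \ref{lower} gives an effective zero-cycle of degree $N-4$. As $N-4$ is not divisible by $4$, neither is the degree of one of the points of this cycle. This contradicts the minimality of $N$.
\end{proof}

Together with Lemma \ref{conics}, this gives the following.

\begin{crit}\label{critfour}
For a family of at most four quaternion $F$-algebras, the following conditions are equivalent:
\begin{enumerate}
\item the algebras have a common slot;
\item they have a common slot over an extension of odd degree;
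\item the product of their conics has a zero-cycle of degree $2$.
\end{enumerate}
In particular, $F$ has the property $(D_4)$.
\end{crit}

\section{Common slots modulo $4$}

Chapman and Tignol \cite{chaptig} used a valuation with residue characteristic $2$ to produce quaternion algebras over $\mathbb C(x,y)$ without a common slot. We borrow this idea. In the residue field, however, the values of a diagonal quadratic form make up a vector space over the subfield of squares, and a linear obstruction cannot disappear over a separable extension. We will find a nonlinear one by computing modulo $4$.

In this section and the next one, $a$ and $c$ are indeterminates, and
$$\pi=\sqrt2,\qquad F=\QQ(\pi)(a,c),\qquad b=\frac{c(1+c)}{a}.$$
Let $R$ be the localization of $\ZZ[a,c]$ at the prime ideal $(2)$. The ring $O=R\oplus R\pi$ is a discrete valuation ring with field of fractions $F$, uniformizer $\pi$ and residue field $\kappa=R/2R=\FF_2(a,c)$. We use the same letter for an element of $R$ and for its residue. Note that
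$$O/2O=\kappa\oplus\kappa\pi,\qquad\text{with }\pi^2=0 .$$
In this ring the square of $x+x'\pi$, for $x,x'\in\kappa$, is $x^2$.

The equality $c=c^2+ab$ holds in $\kappa$. It shows that $a$ and $b$ generate $\kappa$ over its subfield of squares, which has index $4$. Every $x\in\kappa$ can thus be written uniquely as
$$x=x_0^2+ax_1^2+bx_2^2+abx_3^2,\qquad x_i\in\kappa .$$
We call $x_0,\dots,x_3$ the \emph{coordinates} of $x$. They depend additively on $x$.

For $p,q,r\in F$ with $r^2\neq pq$, let $H(p,q,r)$ be the quaternion algebra generated by $i$ and $j$ with the relations $i^2=p$, $j^2=q$ and $ij+ji=2r$. The pure quaternion $ij-r$ anticommutes with $i$ and $j$, and its square is $r^2-pq$. In the basis $(i,j,ij-r)$ we therefore have
\begin{equation}\label{psi}
\psi_{H(p,q,r)}(X,Y,Z)=pX^2+2rXY+qY^2+(r^2-pq)Z^2 .
\end{equation}

\begin{df}
A triple $(p,q,r)$ of elements of $O$ is \emph{admissible} if there are elements $p',q',r_0,r'$ of $R$ such that
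$$p\equiv a+2\pi p' \pmod 4,\qquad q\equiv b+2\pi q'\pmod 4,\qquad r\equiv r_0+\pi r'\pmod 2 .$$
The residues of $p',q',r_0,r'$ in $\kappa$ are then determined by the triple.
\end{df}

\begin{prop}\label{modfour}
The algebra $H(p,q,r)$ of an admissible triple is a division algebra. Consider a family of admissible triples whose residues $r_0\in\kappa$ are not all equal, and assume that the associated algebras have a common slot. Then there are elements $\alpha,\beta,\lambda,\mu$ of $\kappa$, with $(\alpha,\beta)\neq(0,0)$, such that for each triple of the family the system
\begin{align}
\label{first}\lambda&=r_0\alpha\beta+a\xi^2+b\eta^2+(r_0^2+ab)\zeta^2,\\
\label{second}\mu&=p'\alpha^2+q'\beta^2+r'\alpha\beta+a\alpha\xi+b\beta\eta+r_0(\alpha\eta+\beta\xi)
\end{align}
has a solution $(\xi,\eta,\zeta)$ with entries in $\kappa$.
\end{prop}

\begin{proof}
Let $\psi$ be the form \eqref{psi} of an admissible triple. For $X,Y,Z\in O$ with residues $\bar X,\bar Y,\bar Z$, the residue of $\psi(X,Y,Z)$ has coordinates
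$$(r_0\bar Z,\ \bar X,\ \bar Y,\ \bar Z).$$
Hence the valuation of $\psi$ at a nonzero vector of $F^3$ is twice the least valuation of its entries. In particular $\psi$ is anisotropic, which proves the first assertion.

Let $\delta$ be a common slot. Its valuation is even, so after multiplying by a square we may assume that it is a unit. For each triple we then have $\delta=\psi(X,Y,Z)$ with $X,Y,Z\in O$. Reading off the coordinates of the residue of $\delta$, we see that $\bar X$, $\bar Y$, $\bar Z$ and $r_0\bar Z$ do not depend on the triple. As $r_0$ takes at least two values, $\bar Z=0$. Choose once and for all lifts $\alpha,\beta\in R$ of $\bar X,\bar Y$. Their residues are not both zero. For each triple, we may write
$$X=\alpha+\pi\xi,\qquad Y=\beta+\pi\eta,\qquad Z=\pi\zeta,\qquad\text{with }\xi,\eta,\zeta\in O .$$
Modulo $4$, the four terms of \eqref{psi} are
\begin{align*}
pX^2&\equiv a\alpha^2+2a\xi^2+2\pi(p'\alpha^2+a\alpha\xi),\\
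qY^2&\equiv b\beta^2+2b\eta^2+2\pi(q'\beta^2+b\beta\eta),\\
2rXY&\equiv 2r_0\alpha\beta+2\pi\big(r'\alpha\beta+r_0(\alpha\eta+\beta\xi)\big),\\
(r^2-pq)Z^2&\equiv 2(r_0^2+ab)\zeta^2 .
\end{align*}
The element $(\delta-a\alpha^2-b\beta^2)/2$ thus lies in $O$, and it does not depend on the triple. Write its image in $O/2O$ as $\lambda+\mu\pi$ with $\lambda,\mu\in\kappa$. The images in $O/2O$ of the elements of $R$ and of the squares $\xi^2,\eta^2,\zeta^2$ lie in the summand $\kappa$. Comparing the components in $\kappa$ and in $\kappa\pi$ gives \eqref{first} and \eqref{second} for the residues of $\xi,\eta,\zeta$.
\end{proof}

\section{Failure of descent for five quaternion algebras}

We keep the notation of the previous section. Let $L=F(\theta)$, where $\theta^3=\theta+1$. This is a cubic extension of $F$. For $t\in R$, put
$$\rho_t=\frac{a}{1-\pi t+4t^2-2\pi t^3}$$
and
$$p_t=(1-\pi t)\rho_t,\qquad q_t=b-2\pi t(1-t^2)\rho_t,\qquad r_t=t(\pi-t)\rho_t .$$
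These elements of $O$ satisfy
\begin{equation}\label{relations}
p_t+2\pi t\,r_t=a,\qquad q_t+2\pi t(p_t+r_t)=b,\qquad q_t+2t^2p_t+2r_t=b .
\end{equation}
Since $\rho_t\equiv a(1+\pi t)$ modulo $2$, the triple $(p_t,q_t,r_t)$ is admissible. Its residues are
\begin{equation}\label{residues}
p'=at^3,\qquad q'=r'=a(t+t^3),\qquad r_0=at^2 .
\end{equation}
The triple $(a,b,c)$ is admissible as well, with $p'=q'=r'=0$ and $r_0=c$. We consider the five quaternion division algebras
\begin{equation}\label{five}
Q_t=H(p_t,q_t,r_t)\quad\text{for }t\in\{0,\,1,\,a,\,1+a\},\qquad\text{and}\qquad Q_*=H(a,b,c).
\end{equation}

\begin{lem}\label{overL}
The element $a+b\theta^4$ is a common slot of the algebras \eqref{five} over $L$.
\end{lem}

\begin{proof}
We have $\theta^4=\theta^2+\theta$, so $a+b\theta^4\neq 0$. By \eqref{psi} and \eqref{relations},
\begin{align*}
\psi_{Q_t}(1+\pi t\theta,\ \theta^2,\ 0)&=p_t(1+2\pi t\theta+2t^2\theta^2)+2r_t\big(\theta^2+\pi t(\theta+1)\big)+q_t(\theta^2+\theta)\\
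&=a+b\theta+b\theta^2=a+b\theta^4 .
\end{align*}
For the last algebra, the equality $c^2-ab=-c$ gives
$$\psi_{Q_*}(1,\ \theta^2,\ \pi\theta)=a+2c\theta^2+b\theta^4-2c\theta^2=a+b\theta^4 . \qedhere$$
\end{proof}

\begin{prop}\label{overF}
The algebras \eqref{five} have no common slot over $F$.
\end{prop}

\begin{proof}
Assume that they have one, and let $\alpha,\beta,\lambda,\mu$ be given by Proposition \ref{modfour}. All the computations below take place in $\kappa$. We write $\lambda_0,\dots,\lambda_3$ for the coordinates of $\lambda$ and $\gamma_0,\dots,\gamma_3$ for those of $\alpha\beta$. We first deduce from \eqref{first} that $\alpha\beta$ is a square, and then deduce from \eqref{second} that $s^3+s+1$ has a root in $\kappa$.

Let $(\xi_t,\eta_t,\zeta_t)$ be a solution of the system attached to $Q_t$. Taking coordinates in \eqref{first} with $r_0=at^2$, we find
\begin{equation}\label{coord}
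\lambda_0=at\gamma_1+at^2\zeta_t,\qquad \lambda_1=t\gamma_0+\xi_t,\qquad \lambda_2=at\gamma_3+\eta_t,\qquad \lambda_3=t\gamma_2+\zeta_t .
\end{equation}
Eliminating $\zeta_t$ yields
$$\lambda_0+a\gamma_1t+a\lambda_3t^2+a\gamma_2t^3=0 .$$
This holds for four distinct values of $t$ in $\kappa$, hence $\lambda_0=\lambda_3=\gamma_1=\gamma_2=0$.

Let now $(\xi,\eta,\zeta)$ be a solution of the system attached to $Q_*$, and put $w=\gamma_0+\zeta$. As $\alpha\beta=\gamma_0^2+ab\gamma_3^2$ and $r_0=c=c^2+ab$, equation \eqref{first} reads
$$\lambda=(c^2+ab)(w^2+ab\gamma_3^2)+a\xi^2+b\eta^2 .$$
Its coordinates of index $0$ and $3$ give $cw+ab\gamma_3=0$ and $w+c\gamma_3=0$. It follows that $(c^2+ab)\gamma_3=0$, so $\gamma_3=0$. We have shown that
$$\alpha\beta=\gamma_0^2,\qquad \xi_t=\lambda_1+t\gamma_0,\qquad\eta_t=\lambda_2 .$$

Substituting these values and \eqref{residues} in \eqref{second}, we obtain
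$$\mu=(a\alpha\lambda_1+b\beta\lambda_2)+a(\beta^2+\alpha\beta+\alpha\gamma_0)\,t+a(\alpha\lambda_2+\beta\lambda_1)\,t^2+a(\alpha^2+\beta^2+\alpha\beta+\beta\gamma_0)\,t^3 .$$
This again holds for four distinct values of $t$. The coefficients of $t$ and $t^3$ therefore vanish:
$$\beta^2+\alpha\beta+\alpha\gamma_0=0,\qquad \alpha^2+\beta^2+\alpha\beta+\beta\gamma_0=0 .$$
If $\alpha$ were zero, the first equation would force $\beta=0$, which is excluded. We may thus put $s=\gamma_0/\alpha$, so that $\beta/\alpha=s^2$. After division by $\alpha^2$, the two equations become
$$s^4+s^2+s=0,\qquad s^4+s^3+s^2+1=0 .$$
Their sum is $s^3+s+1=0$. This is impossible, since this polynomial has no root in $\FF_2$ and $\FF_2$ is algebraically closed in $\kappa=\FF_2(a,c)$.
\end{proof}

We can now answer the question in general.

\begin{theo}\label{main}
Every field of characteristic different from $2$ has the property $(D_n)$ for $n\leq 4$. The field $\QQ(\sqrt2)(a,c)$ does not have the property $(D_n)$ for any $n\geq 5$.
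\end{theo}

\begin{proof}
The first assertion is Criterion \ref{critfour}. The second follows from Lemma \ref{overL} and Proposition \ref{overF}, repeating one of the algebras \eqref{five} if $n>5$.
\end{proof}

Note that by Criterion \ref{critfour}, any four of the algebras \eqref{five} have a common slot over $F$. Note also that the proof of Proposition \ref{overF} requires a discrete valuation for which $2$ has value $2$. It does not decide whether $(D_5)$ holds for fields of odd characteristic, or for fields containing $\mathbb C$.

\section{Applications to torsors and quadratic forms}

Totaro asked in \cite{totaro} whether a torsor under a connected linear algebraic group which has a zero-cycle of degree $d$ has a separable closed point of degree dividing $d$. Gordon-Sarney and Suresh \cite{gordsur} showed that this is false in general. For the split groups $\PGL_2^n$ and $d=2$, the previous sections locate exactly where it breaks down.

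\begin{cor}\label{torsors}
If $n\leq 4$, any $\PGL_2^n$-torsor over a field of characteristic different from $2$ which has a zero-cycle of degree $2$ has a closed point of degree at most $2$. For every $n\geq 5$, this fails over $\QQ(\sqrt2)(a,c)$.
\end{cor}

\begin{proof}
Such a torsor corresponds to $n$ quaternion algebras, and it has points over the same fields as the product of their conics. For $n\leq4$ we apply Theorem \ref{four}. For $n\geq 5$ we apply Lemma \ref{conics} to the algebras used in the proof of Theorem \ref{main}.
\end{proof}

Several properties of quadratic forms are known to descend along extensions of odd degree, such as isotropy \cite{springer} or being a Pfister form (see \cite{rost}). Divisibility by a binary form is not one of them.

\begin{cor}\label{forms}
Let $F=\QQ(\sqrt2)(a,c)$ and let $n_0,\dots,n_4$ be the norm forms of the algebras \eqref{five}. The quadratic form
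$$\varphi=n_0\perp t_1n_1\perp t_2n_2\perp t_3n_3\perp t_4n_4$$
of dimension $20$ over $F(t_1,\dots,t_4)$ is not divisible by a binary form. It becomes divisible by a binary form over the cubic extension $L(t_1,\dots,t_4)$.
\end{cor}

\begin{proof}
By Lemma \ref{overL}, each $n_i$ is divisible over $L$ by $\langle 1,-(a+b\theta^4)\rangle$, which proves the last assertion.

Suppose that $\varphi$ is divisible by a binary form, and put $E=F((t_1))\cdots((t_4))$. Then $\varphi$ is hyperbolic over $E(\sqrt d)$ for some $d\in E^\times$. Up to a square, $d=\delta\,t_1^{\epsilon_1}\cdots t_4^{\epsilon_4}$ with $\delta\in F^\times$ and $\epsilon=(\epsilon_i)\in\{0,1\}^4$. The natural valuation of $E$, with value group $\ZZ^4$ and residue field $F$, is henselian and extends uniquely to $E(\sqrt d)$. All the residue forms of $\varphi$ over $E(\sqrt d)$ are hyperbolic.

If $\epsilon=0$, these residue forms are the forms $n_i$ over $F(\sqrt\delta)$. Then $\delta$ is a common slot of the algebras \eqref{five}, contrary to Proposition \ref{overF}. If $\epsilon\neq0$, the field $E(\sqrt d)$ has residue field $F$ and value group $\Lambda=\ZZ^4+\frac12\ZZ\epsilon$. The kernel of $\ZZ^4/2\ZZ^4\rightarrow\Lambda/2\Lambda$ has order $2$, so each class of $\Lambda/2\Lambda$ contains the values of at most two of the five elements $1,t_1,\dots,t_4$. Some class therefore contains exactly one of them. The corresponding residue form is similar to one of the $n_i$, which is anisotropic over $F$ by Proposition \ref{modfour}. This is again a contradiction.
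\end{proof}

\begin{thebibliography}{99}

\bibitem{albert} A. A. Albert, \emph{Tensor products of quaternion algebras}, Proc. Amer. Math. Soc. \textbf{35} (1972), 65--66.

\bibitem{amer} M. Amer, \emph{Quadratische Formen \"uber Funktionenk\"orpern}, Dissertation, Mainz, 1976.

\bibitem{becher} K. J. Becher, \emph{Triple linkage}, Ann. K-Theory \textbf{3} (2018), 369--378.

\bibitem{brumer} A. Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 679--681.

\bibitem{chaptig} A. Chapman and J.-P. Tignol, \emph{Linkage of Pfister forms over $\mathbb C(x_1,\dots,x_n)$}, Ann. K-Theory \textbf{4} (2019), 521--524.

\bibitem{colliot} J.-L. Colliot-Th\'el\`ene, \emph{Z\'ero-cycles sur les surfaces de del Pezzo (Variations sur un th\`eme de Daniel Coray)}, Enseign. Math. \textbf{66} (2020), 447--487.

\bibitem{coray} D. F. Coray, \emph{Algebraic points on cubic hypersurfaces}, Acta Arith. \textbf{30} (1976), 267--296.

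\bibitem{gordsur} R. Gordon-Sarney and V. Suresh, \emph{Totaro's question on zero cycles on torsors}, Duke Math. J. \textbf{167} (2018), 385--395.

\bibitem{lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics, vol. 67, Amer. Math. Soc., 2005.

\bibitem{peyre} E. Peyre, \emph{Products of Severi--Brauer varieties and Galois cohomology}, Proc. Sympos. Pure Math., vol. 58, Part 2, Amer. Math. Soc., 1995, 369--401.

\bibitem{rost} M. Rost, \emph{A descent property for Pfister forms}, J. Ramanujan Math. Soc. \textbf{14} (1999), 55--63.

\bibitem{sivatski} A. S. Sivatski, \emph{Linked triples of quaternion algebras}, Pacific J. Math. \textbf{268} (2014), 465--476.

\bibitem{springer} T. A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero}, C. R. Acad. Sci. Paris \textbf{234} (1952), 1517--1519.

\bibitem{totaro} B. Totaro, \emph{Splitting fields for $E_8$-torsors}, Duke Math. J. \textbf{121} (2004), 425--455.

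\bibitem{voisin} C. Voisin, \emph{Rank 2 vector bundles and degrees of points of del Pezzo surfaces}, preprint, 2025.

\end{thebibliography}

\end{document}
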